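\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{assum}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Nb}{\bar N_2}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Ec}{\mathcal{E}}

\title{A short proof of the $\mathcal{L}^2$ bound for eigenfunctions\\
estimated from discretely observed functional data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou, Wei and Yao bounded the $\mathcal{L}^2$ error of the $j$th eigenfunction
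of the local linear covariance estimator, for curves observed with noise at
finitely many times and for $j$ growing with the sample size. We give a short,
self-contained proof that treats random and fixed designs together. It needs
neither a perturbation series nor a uniform convergence rate, and it uses only
fourth moments. The variance is obtained as a product of two one-dimensional
bounds, and the random denominators of the smoother are handled by conditioning
on the design. For the fixed regular design we obtain the theorem as stated,
under fewer assumptions. For the random design the literal statement is false:
its hypotheses allow the estimator to be undefined, and they allow rough design
densities for which the bias exceeds the stated order. We give an example of
each failure and prove a corrected statement under the original hypotheses.
It yields the stated rate whenever the density has bounded variation and a
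logarithmic bandwidth condition holds.
\end{abstract}

\section{Introduction}\label{sec:intro}

A functional data set consists of independent random curves, each recorded with
error at finitely many times. Its principal components are commonly estimated
by pooling within-curve products over subjects, smoothing them into a
covariance surface, and diagonalizing that surface \citep{ymw}. The accuracy of
the surface is known for all sampling frequencies \citep{lh,zw}, and so is the
accuracy of a fixed number of its eigenfunctions \citep{hmw,lh}. Methods that
invert the covariance operator, however, retain more components as the sample
size $n$ grows, and the relevant eigengaps then tend to zero.

For completely observed curves, the squared error of the $j$th eigenfunction is
of order $j^2/n$ \citep{hh}. \citet{zwy} gave a bound for discrete observations
that reduces to $j^2/n$ when sampling is dense enough. That result, their
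Theorem~1, is the subject of this paper. Their proof linearizes the local
linear estimator, relying on uniform convergence. It then bounds the
coefficients of the linearization in the eigenbasis, once individually and once
as a tail sum, by expanding fourth moments according to coincidences among the
observation indices. Finally it inserts these bounds in a perturbation series.
The linearization lemma, a fourth-moment lemma and the fixed-design
calculations are placed in a separate supplement.

Later work has turned to estimators with nonrandom weights. \citet{zyy} adapt
the argument to a kernel smoother without denominators under uniform sampling.
\citet{yy} obtain minimax rates for a sieve estimator under uniform sampling
with comparable numbers of observations per curve; as we do, they treat
approximation error and stochastic error separately. \citet{bprr} study a
wavelet estimator on a common grid. We know of no second proof for the local
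linear estimator.

Our proof is shorter for three reasons. First, we apply the reduced resolvent
to each observation before taking moments. H\"older's inequality then gives the
whole variance as a product of two factors, under either design. Second, the
population weights of the smoother are exactly a difference of two products of
univariate weights. This reduces the bias, boundary included, to four operator
terms. Third, the main error caused by the random weights is centred given the
design, so a mean square bound on the weights is enough. The argument also
dispenses with three hypotheses of \citet{zwy}.

The random-design statement needs two corrections, which our theorem makes
explicit. The bound must be restricted to an event on which the local least
squares problems are well posed; this event has probability tending to one
under a logarithmic bandwidth condition. In addition, a rough design density
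contributes a further bias term, which is absorbed by the stated rate when the
density has bounded variation. We prove that neither correction can be
omitted.

Section~\ref{sec:est} describes the estimator and outlines the argument.
Section~\ref{sec:main} states the theorem, Section~\ref{sec:ex} states the two
counterexamples, and Section~\ref{sec:conc} concludes. All proofs are in the
Appendix.

We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ for the norms of
$\mathcal{L}^2$, $\mathcal{L}^1$ and $\mathcal{L}^\infty$ on $[0,1]$, and
$|\cdot|$ for the Euclidean norm of a vector or matrix. A kernel is identified
with its integral operator, and $\|\cdot\|_{\HS}$ is its norm in
$\mathcal{L}^2[0,1]^2$. For a real or $\mathcal{L}^2$-valued random element $Z$
we put $[Z]_4=(\E\|Z\|^4)^{1/4}$. The constants in $\lesssim$, $\asymp$ and
$O(\cdot)$ depend only on the model and the smoothing kernel, and not on $n$,
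$h$, the sampling frequencies, the indices or the time points.

\section{The estimator and its perturbation analysis}\label{sec:est}

Let $X_1,\dots,X_n$ be independent copies of a centred measurable process $X$
on $[0,1]$ with covariance $C(s,t)=\sum_k\lambda_k\phi_k(s)\phi_k(t)$. Here
$\lambda_1>\lambda_2>\dots>0$, the $\phi_k$ form an orthonormal basis of
$\mathcal{L}^2$, and the scores are $\xi_k=\langle X,\phi_k\rangle$. The data
are
\[
Y_{il}=X_i(t_{il})+\varepsilon_{il},\qquad l=1,\dots,N_i,\quad i=1,\dots,n,
\]
where $N_i\ge2$ is nonrandom and the errors are independent copies of a centred
variable $\varepsilon$, independent of the curves. As in \citet{zwy}, put
$v_i=\{nN_i(N_i-1)\}^{-1}$ and $\Nb=(n^{-1}\sum_iN_i^{-2})^{-1/2}$.

Let $\K$ be a symmetric Lipschitz density on $[-1,1]$, and
$\K_h=h^{-1}\K(\cdot/h)$. For $z=(s,t)$ and $x=(u,v)$ in $[0,1]^2$, define
\[
p_z(x)=\Bigl(1,\frac{u-s}{h},\frac{v-t}{h}\Bigr)^{\!\top},\qquad
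\kappa_z(x)=\K_h(u-s)\K_h(v-t)\,p_z(x).
\]
With $x_{ill'}=(t_{il},t_{il'})$ and $f$ the design density specified in
Section~\ref{sec:main}, write
\[
\hat\nu(\psi)=\sum_{i}v_i\sum_{l\ne l'}\psi(x_{ill'}),\qquad
\nu(\psi)=\iint\psi(u,v)f(u)f(v)\dd u\dd v .
\]
The local design matrix is $\hat S(z)=\hat\nu(\kappa_zp_z^\top)$, and its
population version is $S(z)=\nu(\kappa_zp_z^\top)$. With $e=(1,0,0)^\top$, the
local linear estimator is
\begin{equation}\label{eq:ll}
\hat C(z)=e^\top\hat S(z)^{-1}\sum_iv_i\sum_{l\ne l'}
\kappa_z(x_{ill'})\,Y_{il}Y_{il'} .
\end{equation}
It is a well-defined, bounded and symmetric kernel on the event
\[
\Omega=\{\hat S(z)\succeq S(z)/4\ \text{ for all }z\in[0,1]^2\},
\]
which depends only on the design. Let $\hat\lambda_j$ be its $j$th largest
eigenvalue and $\hat\phi_j$ a corresponding unit eigenfunction with
$\langle\hat\phi_j,\phi_j\rangle\ge0$.

Put $\Delta=\hat C-C$ and $\eta_j=\min_{k\ne j}|\lambda_j-\lambda_k|$, and let
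\[
R\varphi=\sum_{k\ne j}\frac{\langle\varphi,\phi_k\rangle}{\lambda_j-\lambda_k}\,\phi_k
\]
be the reduced resolvent. Once $\|\Delta\|_{\HS}\le\eta_j/4$, the error
$\|\hat\phi_j-\phi_j\|$ is comparable to $\|R\Delta\phi_j\|$; see
Lemma~\ref{lem:pert}. The operator norm of $R$ is $O(j^{a+1})$ when
$\lambda_k\asymp k^{-a}$ and the spacings are as assumed below. On concentrated
functions a better bound is available:
\begin{equation}\label{eq:R}
\|R\varphi\|^2\lesssim j^{2a+2}\|\varphi\|_1^2+j^{2a}\|\varphi\|^2 .
\end{equation}
A single observation enters \eqref{eq:ll} through a bump of width $h$ and
bounded mass, for which \eqref{eq:R} is $O(j^{2a}/h)$. Averaging over $N$
observations on one curve, and multiplying by the corresponding bound for the
inner product with $\phi_j$, gives
\begin{equation}\label{eq:prod}
\Bigl(j^{a+2}+\frac{j^{2a}}{Nh}\Bigr)\Bigl(j^{-a}+\frac1N\Bigr).
\end{equation}
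After division by $n$, this product is the variance part of the rate.

\section{$\mathcal{L}^2$ bound for eigenfunctions with diverging indices}
\label{sec:main}

The following assumptions are all implied by those of \citet{zwy}.

\begin{assum}\label{a:mom}
$\E\xi_k^4\lesssim\lambda_k^2$ for all $k$, and $\E\varepsilon^4<\infty$.
\end{assum}
\begin{assum}\label{a:cov}
$C$ has bounded partial derivatives of order two on $[0,1]^2$.
\end{assum}
\begin{assum}\label{a:eig}
$\lambda_k\lesssim k^{-a}$ and $\lambda_k-\lambda_{k+1}\gtrsim k^{-a-1}$ for
some $a>1$.
\end{assum}
\begin{assum}\label{a:fun}
$\|\phi_k^{(r)}\|_\infty\lesssim k^{rc/2}$ for $r=0,1,2$ and some $c>0$.
\end{assum}
\begin{assum}[Random design]\label{a:ran}
The $t_{il}$ are independent of each other, of the curves and of the errors.
They have a common density $f$ on $[0,1]$ with $f\asymp1$.
\end{assum}
\begin{assum}[Fixed regular design]\label{a:fix}
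$N_i=N$ and $t_{il}=t_l$, where $\max_l|t_l-l/N|\lesssim1/N$. In this case
$f\equiv1$.
\end{assum}

Assumption~\ref{a:eig} is the spacing condition of \citet{hh}, and
Assumption~\ref{a:fix} includes the equally spaced grids of \citet{zwy}.
Extend $f$ by zero to $\mathbb{R}$ and set
\[
\omega_h=\sup_{|y|\le h}\int_{\mathbb{R}}|f(s+y)-f(s)|\dd s,\qquad
\rho_n^2=\frac1n\Bigl(1+\frac{1}{\Nb^2h^2}\Bigr).
\]
The rate asserted by \citet{zwy} for the random design is
\begin{equation}\label{eq:rate}
\mathcal{R}_n=\frac{j^2}{n}\Bigl(1+\frac{j^{2a}}{\Nb^2}\Bigr)
+\frac{j^a}{n\Nb h}\Bigl(1+\frac{j^a}{\Nb}\Bigr)+h^4j^{2c+2}.
\end{equation}

\begin{theorem}\label{thm}
Suppose that Assumptions~\ref{a:mom}--\ref{a:fun} hold. Let $j\le m$, where
both may depend on $n$, and
\begin{equation}\label{eq:growth}
m^{2a+2}/n\to0,\qquad m^{2a+2}/(n\Nb^2h^2)\to0,\qquad h^4m^{4a}\log n\lesssim1 .
\end{equation}
\begin{itemize}
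\item[(a)] Under Assumption~\ref{a:ran},
$\Prob(\Omega^c)\lesssim h^{-2}\exp(-c_1/\rho_n^2)$ for a constant $c_1>0$, and
\[
\|\hat\phi_j-\phi_j\|^2\,\ind_\Omega
=O_P\bigl(\mathcal{R}_n+h^4j^{2a+2}\omega_h^2\bigr).
\]
\item[(b)] Under Assumption~\ref{a:fix} and $Nh^a\gtrsim1$, the event $\Omega$
holds for all large $n$, and
\[
\|\hat\phi_j-\phi_j\|^2
=O_P\Bigl(\frac{j^2}{n}+\frac{j^a}{nNh}+h^4j^{2c+2}\Bigr).
\]
\end{itemize}
\end{theorem}

Part (b) is Theorem~1(b) of \citet{zwy}. Neither part uses their moment
condition on $\sup_t|X(t)|$, their third derivatives of $C$, or their
restriction $h^4m^{2a+2c}\lesssim1$. No relation among the $N_i$ is required.

If $f$ has bounded variation, then $\omega_h\lesssim h\lesssim j^{-a}$. For
every density, $\omega_h\le2$. Hence $h^4j^{2a+2}\omega_h^2\lesssim h^4j^{2c+2}$
when $f$ has bounded variation or $a\le c$, and part (a) gives their
Theorem~1(a) in the following form.

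\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm}(a), suppose that $f$ has bounded variation
or that $a\le c$. If $\rho_n^2\log(1/h)\to0$, then $\Prob(\Omega)\to1$ and
$\|\hat\phi_j-\phi_j\|^2=O_P(\mathcal{R}_n)$.
\end{corollary}

The logarithmic condition follows from \eqref{eq:growth} as soon as
$m^{2a+2}\gtrsim\log(1/h)$. Bounded variation is weaker than the
differentiability of $f$ assumed by \citet{lh} and by \citet{zw}, from whom
\citet{zwy} take their bias expansion.

The proof of part (b) uses only that the empirical distribution function of the
grid is within $O(1/N)$ of that of a density $f\asymp1$. A grid with unequal
spacings of order $1/N$ has this property for a piecewise constant $f$. For
such a grid, part (b) holds with the term $h^4j^{2a+2}\omega_h^2$ added.

\section{Two counterexamples under the random design}\label{sec:ex}

The next result explains why Theorem~\ref{thm}(a) differs from the original
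statement. It is not used in the proof of the theorem.

\begin{proposition}\label{prop}
There are Gaussian models with $N_i=2$, and choices of $h$ and $j=m$, that
satisfy every hypothesis of Theorem~1(a) of \citet{zwy} and for which,
respectively:
\begin{itemize}
\item[(a)] $f\equiv1$ and, with probability tending to one, $\hat S=0$ on a set
of positive area, so that the estimator is undefined there;
\item[(b)] $f$ is a fixed density with $f\asymp1$ and, along a subsequence of
sample sizes, $\Prob(\Omega)\to1$ and
$\|\hat\phi_j-\phi_j\|^2/\mathcal{R}_n\to\infty$ in probability.
\end{itemize}
\end{proposition}

Part (b) arises because the fitted plane has no interaction term. Let $\mu(s)$
be the kernel-weighted mean of $(u-s)/h$ under the design density. The bias
then contains the term $-h^2\mu(s)\mu(t)\,\partial_s\partial_tC(s,t)$, which
carries no factor $\lambda_j$ to offset the small eigengap. For a regular $f$
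the function $\mu$ is small in $\mathcal{L}^1$, but for a rough $f$ it need not
be small enough.

\section{Conclusion and discussion}\label{sec:conc}

The $\mathcal{L}^2$ bound of \citet{zwy} follows from the resolvent inequality
\eqref{eq:R}, the product structure of the population weights, and elementary
moment estimates. The fixed-design statement holds as given. The random-design
statement holds with the two corrections in Theorem~\ref{thm}(a).
Proposition~\ref{prop} shows that some correction of each kind is necessary,
although we do not claim that the conditions in Corollary~\ref{cor} are the
weakest possible. We have not considered the results of \citet{zwy} on uniform
convergence or on the limiting distribution of eigenvalues.

\appendix
\section*{Appendix: Proof of Theorem~\ref{thm}}

The two designs are treated together. We write $\Tc$ for the collection of
design points and put $\delta=\rho_n+h^2$.

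Summing the spacings in Assumption~\ref{a:eig} gives $\lambda_k\asymp k^{-a}$.
It also gives $|\lambda_j-\lambda_k|\gtrsim j^{-a-1}|j-k|$ for $k\le2j$, and
$\lambda_j-\lambda_k\gtrsim j^{-a}$ for $k>2j$. With $k=j$ omitted from each
sum, we obtain
\begin{equation}\label{eq:sums}
\sum_{k\le2j}\frac{1}{(\lambda_j-\lambda_k)^2}\lesssim j^{2a+2},\qquad
\sum_{k\le2j}\frac{\lambda_k^2}{(\lambda_j-\lambda_k)^2}\lesssim j^{2},\qquad
\sum_{k}\frac{\lambda_k}{(\lambda_j-\lambda_k)^2}\lesssim j^{a+2}.
\end{equation}
The second bound follows from the first and
$\lambda_k\le\lambda_j+|\lambda_j-\lambda_k|$. The third follows from the first
two by the Cauchy--Schwarz inequality, the terms with $k>2j$ adding
$O(j^{a+1})$. Such sums, and the split at $2j$, appear in \citet{hh},
\citet{dpz} and \citet{zwy}. Since
$|\langle\varphi,\phi_k\rangle|\lesssim\|\varphi\|_1$, the first sum and
Bessel's inequality for $k>2j$ prove \eqref{eq:R}.

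\begin{lemma}\label{lem:X}
We have $a\ge3$, $\sup_t[X(t)]_4<\infty$ and $[X(s)-X(t)]_4^2\lesssim|s-t|$.
\end{lemma}

\begin{proof}
Assumption~\ref{a:cov} gives $\E\{X(s)-X(t)\}^2\lesssim(s-t)^2$. Projecting $X$
on step functions over $M$ equal intervals therefore has mean squared error
$O(M^{-2})$. No projection of rank $M$ has error below
$\sum_{k>M}\lambda_k\asymp M^{1-a}$, so $a\ge3$; compare \citet{reade}. By
Minkowski's inequality, $[X(t)]_4\lesssim\sum_k\lambda_k^{1/2}<\infty$. Using
also the Cauchy--Schwarz inequality for $k\le M$,
\[
[X(s)-X(t)]_4\lesssim\sum_k\lambda_k^{1/2}|\phi_k(s)-\phi_k(t)|
\lesssim M^{1/2}|s-t|+\sum_{k>M}k^{-3/2}.
\]
Take $M=\lceil|s-t|^{-1}\rceil$.
\end{proof}

The hypotheses of the theorem now yield
\begin{equation}\label{eq:cond}
h\to0,\qquad h\lesssim j^{-a}\le j^{-2},\qquad j^{a+1}\delta\to0,
\qquad\text{and }(Nh)^{-1}\lesssim h^2\text{ in part (b)}.
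\end{equation}

\medskip
\noindent\textbf{Step 1: the design matrices.}
Let $W_z$ be the set of $(u,v)\in[0,1]^2$ with $|u-s|\le h$ and $|v-t|\le h$.
Define the normalized counts
\[
A_i(z)=h^{-2}v_i\,\#\{(l,l'):l\ne l',\ x_{ill'}\in W_z\},\qquad
A=\sum_iA_i=\hat\nu(h^{-2}\ind_{W_z}).
\]
Call $\psi$ a \emph{window function} if it vanishes off some $W_z$ and, on
$W_z$, is $O(h^{-2})$ with Lipschitz constant $O(h^{-3})$. Examples are
$h^{-2}\ind_{W_z}$ and the entries of $\kappa_zp_z^\top$ and of
$h^{-2}\kappa_zr_z$, where $r_z(x)=C(x)-C(z)-\nabla C(z)^\top(x-z)$.

\begin{lemma}\label{lem:design}
Uniformly in $z$ and in window functions $\psi$,
\[
S(z)\succeq c_2I,\qquad \sum_i\E A_i(z)^2\lesssim\rho_n^2,\qquad
\E\{\hat\nu(\psi)-\nu(\psi)\}^2\lesssim\delta^2,
\]
where $c_2>0$. Moreover, the assertions about $\Omega$ in Theorem~\ref{thm}
hold.
\end{lemma}

\begin{proof}
For $h\le1/2$, the window $W_z$ contains a full quadrant of $z+[-h,h]^2$. Since
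$f\gtrsim1$ and $\K$ is symmetric, the first claim follows.

Consider the fixed design. An interval of length $2h$ contains $O(Nh)$ grid
points, so $A_i\lesssim1/n$. By Koksma's inequality \citep{kn},
$N^{-1}\sum_l\varphi(t_l)-\int\varphi f$ is $O(1/N)$ times the total variation
of $\varphi$. Apply this in each variable of $\psi$ and remove the $O(Nh)$
diagonal terms. The result is
$|\hat\nu(\psi)-\nu(\psi)|\lesssim(Nh)^{-1}\lesssim h^2$. In particular
$\hat S-S\to0$ uniformly, so $\Omega$ holds for large $n$.

Consider the random design. The square of the count in $A_i$ has $O(N_i^r)$
terms involving $r\in\{2,3,4\}$ distinct indices, each with expectation
$O(h^r)$. Hence $\E A_i^2\lesssim n^{-2}\{1+(N_ih)^{-2}\}$, which is the second
claim. The third follows because $\hat\nu(\psi)$ has mean $\nu(\psi)$ and is a
sum of independent terms of size $O(A_i)$.

To bound $\Prob(\Omega^c)$, divide $[0,1]^2$ into equal square cells with side
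between $\beta h/2$ and $\beta h$, where $0<\beta<1$. For a unit vector $b$,
the window function $\psi=b^\top\kappa_zp_z^\top b$ is nonnegative. Let
$\psi_-$ equal its infimum on each cell. Its oscillation is $O(\beta h^{-2})$
on cells inside $W_z$, and the cells straddling the edge of $W_z$ have total
area $O(\beta h^2)$. Thus $\nu(\psi-\psi_-)\lesssim\beta$. If every cell has
$\hat\nu$-mass at least half its $\nu$-mass, then
\[
\hat\nu(\psi)\ge\nu(\psi_-)/2\ge\nu(\psi)/2-O(\beta)\ge\nu(\psi)/4
\]
for a small fixed $\beta$ and all $z$ and $b$, so $\Omega$ holds. Now $h^{-2}$
times the $\hat\nu$-mass of a cell is a sum of independent variables
$0\le H_i\le A_i(z)$, where $z$ is any point of the cell. Its mean $\bar H$
satisfies $\bar H\gtrsim\beta^2$. Chernoff's method with
$e^{-y}\le1-y+y^2/2$ for $y\ge0$ gives the lower tail bound of \citet{maurer},
\[
\Prob\Bigl(\sum_iH_i\le\bar H/2\Bigr)
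\le\exp\Bigl(-\frac{\bar H^2}{8\sum_i\E H_i^2}\Bigr)\le\exp(-c_1/\rho_n^2).
\]
A union bound over the $O(h^{-2})$ cells finishes the proof.
\end{proof}

\noindent\textbf{Step 2: the effect of the random weights.}
On $\Omega$, put $g=S^{-1}e$, $\hat g=\hat S^{-1}e$ and
$G=\hat g-g=\hat S^{-1}(S-\hat S)g$. Then $|g|+|\hat g|\lesssim1$ and
$|G|\lesssim\min(1,|\hat S-S|)$. Consequently
$|G|^2A\lesssim|G|^2+\{A-\nu(h^{-2}\ind_{W_z})\}^2$, and
Lemma~\ref{lem:design} gives
\begin{equation}\label{eq:E}
\E(\Ec\ind_\Omega)\lesssim\delta^2,\qquad\text{where }\Ec=\iint|G|^2(1+A).
\end{equation}
Define
\[
U(z)=\sum_iv_i\sum_{l\ne l'}\kappa_z(x_{ill'})\{Y_{il}Y_{il'}-C(x_{ill'})\}.
\]
The smoother reproduces affine functions, so
$\Delta=\hat g^\top\hat\nu(\kappa_zr_z)+\hat g^\top U$. We split this as
$\Delta=B+V+B'+V'$, with
\[
B=g^\top\nu(\kappa_zr_z),\quad V=g^\top U,\quad
B'=\hat g^\top(\hat\nu-\nu)(\kappa_zr_z)+G^\top\nu(\kappa_zr_z),\quad
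V'=G^\top U .
\]
Following a standard device in local regression \citep{rw}, we condition on
$\Tc$. The $n$ summands of $U$ are then independent and centred, and each
$Y_{il}Y_{il'}$ has bounded second moment by Lemma~\ref{lem:X}. Hence
$\E|U(z)|^2\lesssim\sum_i\E A_i^2\lesssim\rho_n^2$. Also $|B|\lesssim h^2$, and
$\E(\|B'\|_{\HS}^2\ind_\Omega)\lesssim h^4\delta^2$ by Lemma~\ref{lem:design}
and \eqref{eq:E}. In view of \eqref{eq:cond},
\begin{equation}\label{eq:crude}
\|\Delta\|_{\HS}\ind_\Omega=O_P(\delta)=o_P(\eta_j),\qquad
\|RB'\phi_j\|\ind_\Omega=O_P(j^{a+1}\delta h^2)=o_P(h^2).
\end{equation}

\begin{lemma}\label{lem:rem}
$\E(\|RV'\phi_j\|^2\ind_\Omega)\lesssim n^{-1}+j^a/(n\Nb h)$.
\end{lemma}

\begin{proof}
Put $Q_i(s)=\int|G(s,t)|A_i(s,t)\dd t$. Given $\Tc$, the summands of
$V'\phi_j(s)$ are independent and centred, and the $i$th has second moment
$O\{Q_i(s)^2\}$. By \eqref{eq:R} and Minkowski's inequality, on $\Omega$,
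\begin{equation}\label{eq:Q}
\E(\|RV'\phi_j\|^2\mid\Tc)
\lesssim j^{2a+2}\sum_i\|Q_i\|_1^2+j^{2a}\sum_i\|Q_i\|^2 .
\end{equation}
Since $\iint A_i\le4/n$, the Cauchy--Schwarz inequality gives
$\sum_i\|Q_i\|_1^2\le4\Ec/n$.

For the second sum, let $M_i(s)=\#\{l:|t_{il}-s|\le h\}$, and choose
$\bar M_i=c_3N_ih$ with $c_3$ so large that $\E M_i(s)\le\bar M_i$. Put
\[
b_i(s)=\int A_i(s,t)\dd t\le\frac{2M_i(s)}{nN_ih},\qquad
b_i^*=b_i\ind\{M_i>4\bar M_i\},
\]
so that $b_i\le8c_3/n+b_i^*$. Two applications of the Cauchy--Schwarz
inequality, with $|G|\lesssim1$, give
\[
\sum_i\|Q_i\|^2\le\sum_i\iint|G|^2A_ib_i
\lesssim\frac{\Ec}{n}+\Ec^{1/2}\Bigl\{\sum_i\int(b_i^*)^3\Bigr\}^{1/2}.
\]
Under the fixed design $b_i^*=0$. Under the random design $M_i(s)$ is binomial,
so $\E e^{M_i}\le e^{2\bar M_i}$. Using $y^3\le48(e^{y/2}-1)$ for $y\ge0$,
\[
\E\bigl(M_i^3\ind\{M_i>4\bar M_i\}\bigr)
\le48\,\E\{(e^{M_i/2}-1)e^{M_i/2-2\bar M_i}\}
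\le48(1-e^{-2\bar M_i})\le96\bar M_i .
\]
Therefore
$\sum_i\E(b_i^*)^3\lesssim n^{-3}\sum_i(N_ih)^{-2}=(n\Nb h)^{-2}$. Taking
expectations in \eqref{eq:Q} and using \eqref{eq:E}, we obtain the bound
$j^{2a+2}\delta^2/n+j^{2a}\delta/(n\Nb h)$. The lemma follows because
$j^{a+1}\delta\to0$.
\end{proof}

\noindent\textbf{Step 3: the variance.}
Let $\bar\K(s,u)=\K_h(u-s)/\int_0^1\K_h(v-s)f(v)\dd v$. Let $\mu(s)$ and
$\tau^2(s)$ be the mean and variance of $(u-s)/h$ when $u$ has density
$\bar\K(s,\cdot)f$. Then $|\mu|\le1$, and $\tau^2\asymp1$ by
Lemma~\ref{lem:design}. Define
\[
w_0(s,u)=-\bar\K(s,u)\,\frac{\mu(s)}{\tau^2(s)}\Bigl\{\frac{u-s}{h}-\mu(s)\Bigr\},
\qquad w_1=\bar\K+w_0 .
\]
Under a product density, the constant function and the two centred coordinates
are orthogonal. The population least squares weight is therefore
$\bar\K\otimes\bar\K+w_0\otimes\bar\K+\bar\K\otimes w_0$, that is,
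\begin{equation}\label{eq:weights}
g(z)^\top\kappa_z(u,v)=w_1(s,u)w_1(t,v)-w_0(s,u)w_0(t,v).
\end{equation}
For $\theta\in\{0,1\}$, the function $w_\theta(s,\cdot)$ vanishes off
$[s-h,s+h]$, and its size and total variation are $O(1/h)$. Moreover
$|w_0(s,u)|\lesssim|\mu(s)|/h$, and
\begin{equation}\label{eq:moments}
\int w_\theta(s,u)f(u)\dd u=\theta,\qquad\int(u-s)w_1(s,u)f(u)\dd u=0 .
\end{equation}

\begin{lemma}\label{lem:var}
$\displaystyle\E\|RV\phi_j\|^2\lesssim
\frac{j^2}{n}+\frac{j^a}{n\Nb h}\Bigl(1+\frac{j^a}{\Nb}\Bigr)$.
\end{lemma}

\begin{proof}
Fix $\theta$ and a subject $i$, and drop $i$ from the notation for now. Put
$Z_l=Y_lw_\theta(\cdot,t_l)$, $\bar Z=N^{-1}\sum_lZ_l$ and
$\Gamma_\theta(s,t)=\{N(N-1)\}^{-1}\sum_{l\ne l'}Z_l(s)Z_{l'}(t)$. Then
\begin{equation}\label{eq:Gamma}
\frac{N-1}{N}R\Gamma_\theta\phi_j
=\langle\bar Z,\phi_j\rangle R\bar Z
-\frac1{N^2}\sum_l\langle Z_l,\phi_j\rangle RZ_l .
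\end{equation}
Since $\|Z_l\|_1\lesssim|Y_l|$ and $\|Z_l\|^2\lesssim Y_l^2/h$, \eqref{eq:R}
and \eqref{eq:cond} give
\begin{equation}\label{eq:single}
[RZ_l]_4^2\lesssim j^{2a}/h,\qquad[\langle Z_l,\phi_j\rangle]_4^2\lesssim1 .
\end{equation}

Let $\tilde Z=\E(\bar Z\mid X)$. Then $\tilde Z(s)$ is the integral of $X$
against a nonrandom signed measure on $[s-h,s+h]$ with total variation $O(1)$.
Its mass is $\theta$ under the random design, and $\theta+O(h^2)$ under the
fixed design by Koksma's inequality. Lemma~\ref{lem:X} and Minkowski's
inequality give
\[
[\tilde Z-\theta X]_4^2\le\int[\tilde Z(s)-\theta X(s)]_4^2\dd s
\lesssim h\lesssim j^{-a}.
\]
Similarly, by Assumption~\ref{a:mom} and \eqref{eq:sums},
$[RX]_4^2\le\sum_{k\ne j}[\xi_k]_4^2/(\lambda_j-\lambda_k)^2\lesssim j^{a+2}$.
Because $R$ has norm $O(j^{a+1})$, it follows that
$[R\tilde Z]_4^2\lesssim j^{a+2}$ and
$[\langle\tilde Z,\phi_j\rangle]_4^2\lesssim j^{-a}$.

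Given $X$, the $Z_l$ are independent. For conditionally independent, centred
elements $H_l$ of a Hilbert space, expanding the fourth power gives
$[\sum_lH_l]_4^2\le\sqrt3\sum_l[H_l]_4^2$. With \eqref{eq:single}, this yields
\[
[R\bar Z]_4^2\lesssim j^{a+2}+\frac{j^{2a}}{Nh},\qquad
[\langle\bar Z,\phi_j\rangle]_4^2\lesssim j^{-a}+\frac1N .
\]
Apply H\"older's inequality to \eqref{eq:Gamma}. Its last term has second
moment $O\{j^{2a}/(N^2h)\}$, so $\E\|R\Gamma_\theta\phi_j\|^2$ is bounded by a
multiple of the product \eqref{eq:prod}. As $j^2\lesssim1/h$, that product is
$O\{j^2+j^a/(Nh)+j^{2a}/(N^2h)\}$.

Now restore the subject index and write $\Gamma^{(i)}=\Gamma_1-\Gamma_0$. By
\eqref{eq:weights}, $V=n^{-1}\sum_i\{\Gamma^{(i)}-\E(\Gamma^{(i)}\mid\Tc)\}$, a
sum of independent centred terms. Hence
$\E\|RV\phi_j\|^2\le n^{-2}\sum_i\E\|R\Gamma^{(i)}\phi_j\|^2$. The lemma follows
from $n^{-1}\sum_iN_i^{-1}\le\Nb^{-1}$ and $n^{-1}\sum_iN_i^{-2}=\Nb^{-2}$.
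\end{proof}

\noindent\textbf{Step 4: the bias.}
Let $T_\theta\varphi(s)=\int w_\theta(s,u)\varphi(u)f(u)\dd u$ and $L=T_1-I$.
These operators are bounded on $\mathcal{L}^2$. By \eqref{eq:weights} and the
reproduction of affine functions,
\begin{equation}\label{eq:B}
B=T_1CT_1^*-T_0CT_0^*-C=LC+CL^*+LCL^*-T_0CT_0^* .
\end{equation}

\begin{lemma}\label{lem:bias}
$\|R(LC+CL^*)\phi_j\|\lesssim h^2j^{c+1}$ and
$\|RB\phi_j\|\lesssim h^2j^{c+1}+h^2j^{a+1}\omega_h$.
\end{lemma}

\begin{proof}
Taylor's formula and \eqref{eq:moments} give
$\|L\varphi\|_\infty\lesssim h^2\|\varphi''\|_\infty$. Thus
$\|L\phi_k\|\lesssim h^2k^c$, and the kernel of $LC$ is uniformly $O(h^2)$.
First, $\|RLC\phi_j\|=\lambda_j\|RL\phi_j\|\lesssim h^2j^{c+1}$. Next, by
\eqref{eq:sums},
\[
\|RCL^*\phi_j\|^2
=\sum_{k\ne j}\frac{\lambda_k^2\langle L\phi_k,\phi_j\rangle^2}{(\lambda_j-\lambda_k)^2}
\lesssim h^4j^{2c+2}+j^{2a}\sum_{k>2j}\lambda_k^2\|L\phi_k\|^2 .
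\]
If $a\le c+1$, the last sum is at most $\|LC\|_{\HS}^2\lesssim h^4$. If
$a>c+1$, it is $O(h^4\sum_{k>2j}k^{2c-2a})=O(h^4j^{2c+1-2a})$. Either way the
first claim follows.

For the other two terms in \eqref{eq:B}, put
$\omega(s)=\int_{\mathbb{R}}\K_h(u-s)|f(u)-f(s)|\dd u$, so that
$\|\omega\|_1\le\omega_h$. The denominator of $\bar\K$ is bounded below and
differs from $f(s)$ by at most $\omega(s)$. Hence
$\int_{\mathbb{R}}|\bar\K(s,u)f(u)-\K_h(u-s)|\dd u\lesssim\omega(s)$. Since
$\K$ is symmetric, this implies
\begin{equation}\label{eq:mu}
|\mu(s)|\lesssim\omega(s),\qquad
\int_{\mathbb{R}}|w_1(s,u)f(u)-\K_h(u-s)|\dd u\lesssim\omega(s).
\end{equation}
Extended by zero, $\phi_j$ has total variation $O(j^{c/2})$. Therefore
\[
\|L^*\phi_j\|_1\le\|T_1^*\phi_j-\K_h*\phi_j\|_1+\|\K_h*\phi_j-\phi_j\|_1
\lesssim\omega_h+hj^{c/2},
\]
and $\|LCL^*\phi_j\|\lesssim h^2(\omega_h+hj^{c/2})$. Finally, because
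$\int w_0(s,u)f(u)\dd u=0$, the kernel of $T_0CT_0^*$ equals
\begin{equation}\label{eq:mixed}
\iint w_0(s,u)w_0(t,v)\{C(u,v)-C(s,v)-C(u,t)+C(s,t)\}f(u)f(v)\dd u\dd v .
\end{equation}
This is $O\{h^2|\mu(s)\mu(t)|\}$, so
$\|T_0CT_0^*\phi_j\|\lesssim h^2\|\mu\|_1\lesssim h^2\omega_h$. Multiply the
last two bounds by the norm $O(j^{a+1})$ of $R$, and use $hj^a\lesssim1$.
\end{proof}

\noindent\textbf{Step 5: perturbation.}
The last lemma is a form of the classical fixed-point bound for eigenvectors
\citep{stewart}. Domination by the first-order term also underlies the final
step of \citet{zwy}; see \citet{jw} for refinements.

\begin{lemma}\label{lem:pert}
If $\|\Delta\|_{\HS}\le\eta_j/4$, then
$\frac12\|R\Delta\phi_j\|\le\|\hat\phi_j-\phi_j\|\le3\|R\Delta\phi_j\|$.
\end{lemma}

\begin{proof}
Weyl's inequality gives $|\hat\lambda_j-\lambda_j|\le\eta_j/4$. Write
$\hat\phi_j=\alpha\phi_j+\zeta$ with $\zeta\perp\phi_j$ and $0\le\alpha\le1$.
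Applying $R$ to
$(\lambda_j-C)\hat\phi_j=(\Delta+\lambda_j-\hat\lambda_j)\hat\phi_j$ gives
\[
\zeta=\alpha R\Delta\phi_j+R(\Delta+\lambda_j-\hat\lambda_j)\zeta .
\]
The last term has norm at most $\|\zeta\|/2$. Hence
$\frac23\alpha\|R\Delta\phi_j\|\le\|\zeta\|\le2\|R\Delta\phi_j\|\le\frac12$, and
so $\alpha\ge\sqrt3/2$. It remains to note that
$\|\zeta\|\le\|\hat\phi_j-\phi_j\|\le\sqrt2\|\zeta\|$.
\end{proof}

By \eqref{eq:crude}, Lemma~\ref{lem:pert} applies on $\Omega$, apart from an
event of probability $o(1)$. The four terms of $\Delta=B+V+B'+V'$ are bounded
by Lemma~\ref{lem:bias}, Lemma~\ref{lem:var}, \eqref{eq:crude} and
Lemma~\ref{lem:rem}, respectively. Markov's inequality gives, under either
design,
\[
\|\hat\phi_j-\phi_j\|^2\ind_\Omega=O_P\Bigl\{\frac{j^2}{n}
+\frac{j^a}{n\Nb h}\Bigl(1+\frac{j^a}{\Nb}\Bigr)
+h^4j^{2c+2}+h^4j^{2a+2}\omega_h^2\Bigr\}.
\]
This proves part (a). In part (b) we have $\Nb=N\gtrsim1/h\gtrsim j^a$ and
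$\omega_h=2h\lesssim j^{-a}$, which gives the stated rate. \qed

\section*{Appendix: Proof of Proposition~\ref{prop}}

Let $X$ and $\varepsilon$ be Gaussian, with $\lambda_k=k^{-10}$, $\phi_1=1$ and
$\phi_k(t)=\sqrt2\cos\{(k-1)\pi t\}$ for $k\ge2$. Take $N_i=2$ and
$\K(u)=\frac34(1-u^2)_+$. Then $a=10$, $c=2$, $C$ has continuous third
derivatives, and $\sup_t|X(t)|$ has moments of all orders.

\medskip
\noindent\textbf{Part (a).}
Take $f\equiv1$, $j=m=1$ and $h^2=n^{-1}\log\log n$. The growth conditions
hold. Place in $[0,1/2)\times(1/2,1]$ a family of disjoint squares of side
$3h$, their number being of order $h^{-2}$. A subject contributes a pair to at
most one of these squares, and to a given one with probability $18h^2$. So a
square is empty with probability $(1-18h^2)^n\asymp(\log n)^{-18}$, and two
squares are both empty with probability $(1-36h^2)^n\le(1-18h^2)^{2n}$. The
number of empty squares therefore has mean tending to infinity and variance at
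most its mean. By Chebyshev's inequality, some square is empty with probability
tending to one. On its central square of side $h$ we have $\hat S=0$.

\medskip
\noindent\textbf{Part (b).}
Let $\Phi(y)=\int\K(u)\cos(yu)\dd u=3(\sin y-y\cos y)/y^3$, and let $2y_0$ be
its first positive zero. Then $0<\Phi(y_0)<1$ and $\Phi'(2y_0)\ne0$. Put
$\chi(\vartheta)=(\cos\vartheta+\sin2\vartheta)/4$. If $f(u)$ is proportional
to $1+\chi(y_0u/h)$ on $[s-h,s+h]$, the addition formulas give
\begin{equation}\label{eq:periodic}
\mu(s)=\frac{\Phi'(y_0)\sin\vartheta-\Phi'(2y_0)\cos2\vartheta}
{4+\Phi(y_0)\cos\vartheta},\qquad\vartheta=y_0s/h .
\end{equation}
The mean $\bar\mu$ of this function over a period is nonzero. Indeed, the sine
term integrates to zero. After the reciprocal of the denominator is expanded in
powers of $\cos\vartheta$, the integral against $\cos2\vartheta$ vanishes for
the constant and the odd powers and is positive for all other powers.

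For $r\ge1$, let $J_r=2^{2^r}$, $h_r=J_r^{-20}$ and
$I_r=[\frac12+J_r^{-2},\frac12+2J_r^{-2})$. These intervals are disjoint.
Define the fixed density
\[
f(u)\propto1+\sum_{r\ge1}\ind_{I_r}(u)\,\chi(y_0u/h_r),\qquad0\le u\le1,
\]
which satisfies $f\asymp1$. Take $h=h_r$, $j=m=J_r+1$ and $n=h^{-6}$, and let
$r\to\infty$. Then \eqref{eq:growth} holds, $h^4m^{2a+2c}\to0$,
$\Prob(\Omega)\to1$ and $\mathcal{R}_n\asymp h^4j^6$. We also have
$\|LCL^*\|_{\HS}\le\sum_k\lambda_k\|L\phi_k\|^2\lesssim h^4$. Together with
\eqref{eq:crude}, \eqref{eq:B} and Lemmas~\ref{lem:rem}--\ref{lem:bias}, this
gives
\begin{equation}\label{eq:reduce}
\|R\Delta\phi_j+RT_0CT_0^*\phi_j\|=O_P(h^2j^3).
\end{equation}

Since $\int(u-s)w_0(s,u)f(u)\dd u=-h\mu(s)$, formula \eqref{eq:mixed} shows that
\[
T_0CT_0^*(s,t)=h^2\mu(s)\mu(t)\,\partial_s\partial_tC(s,t)+O(h^3).
\]
By \eqref{eq:periodic}, $\int_{I_r}\mu=\bar\mu|I_r|+O(h)$. The part of $f$ made
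up of the constant and the earlier intervals has total variation
$O(1/h_{r-1})$, and the later intervals have total length $O(J_r^{-4})$. Hence,
by \eqref{eq:mu},
\[
\int_{[0,1]\setminus I_r}|\mu|\lesssim h/h_{r-1}+J_r^{-4}=o(|I_r|).
\]
Uniformly on $I_r$ we have $\phi_j\to\sqrt2$ and $\phi_{j+2}\to-\sqrt2$.
Uniformly on $I_r^2$, $\partial_s\partial_tC$ tends to
$\sum_k\lambda_k\phi_k'(1/2)^2>0$. Therefore
\[
|\langle T_0CT_0^*\phi_j,\phi_{j+2}\rangle|\asymp h^2|I_r|^2\asymp h^2j^{-4}.
\]
As $\lambda_j-\lambda_{j+2}\asymp j^{-11}$, it follows that
$\|RT_0CT_0^*\phi_j\|\gtrsim h^2j^7$. By \eqref{eq:reduce} and the lower bound
in Lemma~\ref{lem:pert},
$\|\hat\phi_j-\phi_j\|^2\gtrsim h^4j^{14}\asymp j^8\mathcal{R}_n$ with
probability tending to one. \qed

\end{document}
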